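# Learning a One-dimensional Density Functional Theory without a Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learned density functionals are trained on small systems and applied to large ones. This requires the ground-state density to be stable against changes of the boundary and against small errors in the energy. Existing guarantees derive such stability from a spectral gap or an assumed decay of correlations. Here, we prove it without either assumption. We consider lattice fermions in one dimension with arbitrary short-range hopping and interactions, in a potential with an independent random component of any nonzero strength. Every state whose energy per site is within $\gamma$ of the ground state has the correct density profile, up to a mean absolute error $O\big(\sqrt{\ln\ln(1/\gamma)/\ln(1/\gamma)}\big)$ that is independent of the system size. The same holds for density-density correlators if the interactions are weakly random as well. As a result, training data can be generated with rigorous error bars, and predictors transfer from short chains to long ones. For unknown hopping and interactions, $O(\epsilon^{-3}\ln(1/\epsilon))$ single-site measurements suffice to predict the density with mean squared error $\epsilon$.

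## I. Introduction

Density functional theory (DFT) reduces the many-electron problem to a minimization over densities [1,2]. Its universal functional is unknown, which has motivated attempts to learn it from data. Denner, Fischer, and Neupert [3] trained a neural network to predict the energy, density, and density-density correlators of interacting spinless fermions in a potential of period four. They generated data by exact diagonalization (ED), enlarging the system until the energies of consecutive sizes agreed. Other work has extended such networks to aperiodic potentials and to sizes beyond the training set [4,5].

The evidence for these methods is numerical. Their transferability rests on nearsightedness, the principle that the density at a point is fixed by the nearby potential [6]. Neither this principle nor the energy-based stopping rule is valid in general. In a charge-density wave, two states of equal energy have different densities, and a distant boundary can select either one.

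Rigorous learning theory excludes this situation by assumption. For gapped Hamiltonians, the number of samples needed to predict local observables has been reduced from polynomial in the system size [7] to logarithmic [8], and then to a size-independent $2^{\mathrm{polylog}(1/\epsilon)}$ [9]. A related guarantee assumes local indistinguishability or decay of correlations [10]. These hypotheses fail at phase transitions and are hard to verify for interacting chains in random potentials.

The theory of disordered systems offers a different starting point. In low dimensions, a random field fixes the *spatial average* of the observable it couples to. This was predicted by Imry and Ma [11], proved by Aizenman and Wehr [12], and extended to quantum systems in Ref. [13]. A spatial average, however, cannot distinguish two density waves of equal filling. For classical systems, Dario, Harel, and Peled [14] obtained rates for the average and site-by-site agreement among translation-covariant Gibbs states. They stated site-by-site agreement for arbitrary boundary conditions as a conjecture in two dimensions.

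We prove the one-dimensional, zero-temperature counterpart of this statement for quantum chains and use it for learning. Three ideas organize the work: (i) the randomness of the input potentials *replaces the gap*; (ii) the stability estimate should hold for *all low-energy states*, so that it covers finite-size errors and errors of the functional at once; (iii) data generation should stop on a *certificate for the density itself*. To our knowledge, this gives the first size-independent learning guarantee for site-resolved ground-state observables of general interacting chains with no assumption on their spectrum or correlations.

We first introduce the model, then state the stability theorem and the learning scheme, and finally turn to correlators and structured potentials. All results are analytical, with proofs in the appendices.

## II. Model

We consider an open chain of $N$ sites with Hamiltonian

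$$
\hat H=\hat H_0+\sum_i V_i\hat O_i,\qquad 0\le \hat O_i\le 1 . \tag{1}
$$

The operator $\hat O_i$ acts on sites $i,\dots,i+R$ and is set to zero if these do not fit in the chain. For DFT, $\hat O_i=\hat n_i$ and $R=0$, and $\hat H_0$ is the universal part. Each site has a finite-dimensional Hilbert space, and all terms conserve fermion parity. We make two assumptions.

1. For every bond, the norms of the terms that extend across it sum to at most $B>0$, for all allowed $V$.
2. The $V_i$ are independent and bounded, with probability densities at most $\rho$.

The $V_i$ need not be identically distributed, and $\hat H_0$ need not be translation invariant. The chemical potential is included in $V_i$; fixed filling is treated in Appendix D.

The universal part used in Ref. [3] is

$$
\hat H_0=\sum_i\Big[-t\,(\hat c_i^\dagger \hat c_{i+1}+\mathrm{h.c.})+U\hat n_i\hat n_{i+1}+U'\hat n_i\hat n_{i+2}\Big], \tag{2}
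$$

with $t=U=1$ and $U'=1/2$, so that $B=3$. Independent potentials uniform in $[-4,4]$ have $\rho=1/8$.

We write $E(V)$ for the ground-state energy and

$$
\Delta(\omega)=\langle \hat H\rangle_\omega-E(V)
$$

for the excess energy of a pure or mixed state $\omega$. The function $E$ is concave and hence differentiable almost everywhere. For almost every $V$, all ground states therefore share the profile $\langle\hat O_i\rangle=\partial E/\partial V_i$. The average over $V$ is denoted by $\mathbb E$.

## III. Learning

The accuracy is controlled by an integer $q\ge4$, which defines a length and an error scale,

$$
L=2q^{2q},\qquad \epsilon_q=\sqrt{\rho B/q}. \tag{3}
$$

**Theorem 1.** *Let $N\ge L\ge 2R$. There is a function $X(V)\ge0$ with $\mathbb E X\le30$ such that, for almost every $V$ and all states $\omega,\omega'$,*

$$
\frac1N\sum_i\big|\langle \hat O_i\rangle_\omega-\langle \hat O_i\rangle_{\omega'}\big|
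\le \epsilon_q\Big[X(V)+\frac{L}{BN}\big(\Delta(\omega)+\Delta(\omega')\big)\Big]. \tag{4}
$$

The states may depend on $V$ in any way, and the absolute value stands inside the sum. Let $\omega'$ be a ground state and $\Delta(\omega)\le\gamma N$. The largest $q$ with $L\le B/\gamma$ then gives, for all $N\ge L$, a mean error

$$
O\!\left(\sqrt{\rho B\,\frac{\ln\ln(B/\gamma)}{\ln(B/\gamma)}}\right)\qquad(\gamma\to0). \tag{5}
$$

In combinatorial optimization, a property of this kind is called asymptotic essential uniqueness [15].

As in Refs. [12–14], the proof (Appendix A) weighs the effect of the random field against a bounded boundary energy. The difficulty is that the sign of a density error varies from site to site and depends on $V$. We therefore need to control all sign patterns at once. To this end, we average the energy over the potential to the left of one bond, which changes energy differences to its right by only $O(B)$. The averaged energy is almost additive in the potentials at distances $q^2,q^4,\dots,q^{2q}$ from that bond. Each of these $q$ sites thus tests a low-energy state separately, while all tests share a single budget $O(B)$.

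*Data generation.* Consider a block $I$ of $\ell$ sites, diagonalized in isolation, with ground-state energy $E_I$ and profile $m$. We define the error bar

$$
\eta(V)=\max_{\sigma\in\{\pm1\}^\ell}\ \inf_{s>0}\ \frac{4B+E_I(V)+s\,\sigma\cdot m-E_I(V+s\sigma)}{s\ell}, \tag{6}
$$

which involves only ED of the block. Certifying observables through an energy constraint is an established idea [16]. Theorem 1 shows that here the certificate must become small.

**Proposition 1.** *For every $V$, the label $m$ differs by at most $\eta(V)$ per site from the profile, on $I$, of any ground state of any chain containing $I$. If $\ell\ge L\ge2R$, then $\mathbb E\eta\le34\epsilon_q$.*

For $R>0$, only operators contained in $I$ are compared. We can now keep the active scheme of Ref. [3] and change its stopping rule: enlarge the block until $\eta\le\theta$ for a chosen threshold $\theta>0$. This rule never accepts a label with error above $\theta$, and it terminates almost surely (Appendix B).

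*Transfer to large systems.* In the rest of this section, $\hat O_i=\hat n_i$, $N$ is a multiple of $L$, and all blocks of $L$ sites have the same universal part and the same distribution of potentials.

**Proposition 2.** *Let a predictor of the density have mean absolute error $\epsilon_{\rm test}$ on chains of $L$ sites. Applied block by block, it has mean absolute error at most $\epsilon_{\rm test}+32\epsilon_q$ on every chain of $N$ sites.*

This holds for any architecture, including a dense network. With ED as the predictor, it computes the density profile to any fixed mean accuracy in time linear in $N$. The energy per site transfers as well, with an additional error of at most $B/L$.

*Number of samples.* Suppose that

$$
\hat H_0=\sum_{a=1}^p g_a\sum_i \hat h_i^{(a)},
$$

where the $\hat h_i^{(a)}$ are translates of known finite-range operators of norm at most one, and $g\in[-1,1]^p$ is unknown. Equation (2) has $p=3$. A training example consists of a random potential on $L$ sites, a uniformly random site $i$, and a label $y\in[0,1]$ whose conditional mean is the ground-state density at $i$. A single measurement of $\hat n_i$ is such a label.

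**Theorem 2.** *Let $0<\epsilon,\delta<1$, and choose $q\ge4$ with $\epsilon_q\le\epsilon/500$. Given*

$$
T\ge\frac{96}{\epsilon}\Big[p\ln\Big(1+\frac{2pL}{B}\Big)+\ln\frac2\delta\Big] \tag{7}
$$

*independent examples, a least-squares fit yields, with probability at least $1-\delta$, a predictor whose mean squared density error per site is at most $\epsilon$ for every $N$.*

At fixed $p,\rho,B,\delta$, the smallest admissible $q$ gives $T=O(\epsilon^{-3}\ln(1/\epsilon))$. The proof is given in Appendix C.

Compared with Ref. [9], Theorem 2 removes the gap and has a polynomial dependence on $1/\epsilon$. In other respects Refs. [7–9] are more general: they cover any dimension, all local observables, and unknown smooth parameter dependence. Their training is also much faster than ours, which requires ED on $L$ sites.

## IV. Learnability of the functional and of correlation functions

Theorem 1 also applies when the functional itself is learned. Let $F[n]$ be the minimum of $\langle\hat H_0\rangle$ over all states with density $n\in[0,1]^N$ [2]. Suppose an approximation satisfies $|\tilde F[n]-F[n]|\le\gamma N$ for all $n$, and let $\tilde n$ minimize $\tilde F[n]+V\cdot n$. Then

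$$
F[\tilde n]+V\cdot\tilde n\le E(V)+2\gamma N ,
$$

so $\tilde n$ is the density of a state with $\Delta\le2\gamma N$. Equation (4) gives

$$
\mathbb E\,\frac1N\sum_i\big|\tilde n_i-\langle\hat n_i\rangle_{\rm GS}\big|\le\Big(30+\frac{2\gamma L}{B}\Big)\epsilon_q . \tag{8}
$$

A functional that is uniformly accurate in energy per site is therefore accurate in density. Its derivatives need not be controlled.

For correlators, let the coefficient of each $\hat n_i\hat n_{i+r}$ with $1\le r\le R$ vary independently and uniformly in an interval of width $w>0$ around its nominal value, which may be zero. Fix $r$, condition on all other couplings, and absorb them into $\hat H_0$. Theorem 1 then applies to $\hat O_i=\hat n_i\hat n_{i+r}$ with $\rho=1/w$, and so does Proposition 1. Proposition 2 acquires an extra error $R/L$ from the operators that straddle two blocks. The choice $R=7$ covers the $8\times8$ correlator of Ref. [3]. For exactly uniform interactions, we obtain no guarantee for correlators.

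## V. Learnability of symmetry-broken phases

Reference [3] tests its network on the potentials $(0,V,V,0)$ and $(-V,V,-V,V)$, which drive a topological and a symmetry-breaking transition. Add independent uniform noise of any width $w>0$ to either family. All our bounds then hold with $B=3$ and $\rho=1/w$, where we take $q$ even so that blocks contain whole unit cells. The bounds do not depend on $V$ and thus remain uniform across both transition points of the clean model. They describe the noisy chain, in which the density wave need not retain long-range order.

Some randomness is necessary. For $t=U'=0$, $U=1$, $V_i=-1$, and even $N$, each cluster of adjacent particles has energy $-1$. The configurations $1010\cdots$ and $0101\cdots$ are then both ground states, and they differ at every site.

Periodic repetition of a random unit cell is allowed if the cell has at least $L$ sites. Any ground state restricted to one cell has excess energy at most $4B$ (Appendix B), so Theorem 1 applies to that cell.

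## VI. Conclusion

In one dimension, an arbitrarily weak random potential makes the energy determine the density profile, uniformly in the system size and for arbitrary short-range interactions. This provides certified training data, transfer between system sizes, and polynomial sample complexity without a gap.

The main limitation is the block length $L=\exp[O(\epsilon^{-2}\ln(1/\epsilon))]$. It makes the guaranteed cost of ED doubly exponential in $1/\epsilon$, far beyond practical use, although the certificate (6) is valid at every block length. We do not know whether Eq. (5) can be improved to a power of $\gamma$. It cannot be better than $\sqrt\gamma$: for $\hat H_0=0$ and $V_i$ uniform in $[-\frac12,\frac12]$, reversing all occupations with $|V_i|<x$ changes a fraction $2x$ of the sites at a mean cost $x^2$ per site.

## Appendix A: Determination of the density from the energy

We prove Theorem 1. For an interval $I$, let $\hat H_I$ be the sum of the terms contained in $I$, and $E_I$ its ground-state energy. Ground-state energies of decoupled intervals add. Removing all terms across $c$ bonds changes $\hat H$ by at most $cB$ in norm.

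Set $s=\sqrt{14}\,\epsilon_q$. If $s\ge1/2$, Eq. (4) is trivial with $X=30$, so assume $s<1/2$.

**1. Long-range dependence of the energy.** We use the Hoeffding decomposition [17],

$$
E(V)=\sum_{S\subseteq\{1,\dots,N\}}e_S(V).
$$

Here $e_S$ depends only on the $V_i$ with $i\in S$ and has mean zero in each of them. The components are orthogonal in the norm $\|f\|_2^2=\mathbb E f^2$. Averaging over $V_i$ deletes exactly those with $i\in S$.

Cutting the bond $(j,j+1)$ writes $E$ as a function of $V_1,\dots,V_j$, plus a function of the remaining variables, plus a remainder bounded by $B$. Components with $\min S\le j<\max S$ can come only from the remainder, so their squared norms sum to at most $B^2$. A set $S$ crosses $d(S)=\max S-\min S$ bonds. Summing over bonds gives, for every $D>0$,

$$
\sum_{S:\,d(S)\ge D}\|e_S\|_2^2\le\frac{B^2N}{D}. \tag{A1}
$$

**2. Approximate additivity.** For an integer $u$, consider the points

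$$
x_k=u+q^{2k},\qquad k=1,\dots,q,
$$

and call those inside the chain *marked*. Sums over $k$ run over marked sites. Sums over $u$ run over the values with at least one marked site, of which there are at most $N+L/2\le3N/2$.

Let $\Lambda_u$ be the average of $E$ over all $V_i$ with $i\le u$. It is the sum of the $e_S$ with $S\subset(u,\infty)$. We group these components as

$$
\Lambda_u=\Lambda_u^0+\sum_{j\le k}\Lambda_u^{jk}. \tag{A2}
$$

The term $\Lambda_u^0$ collects the sets without marked sites. The term $\Lambda_u^{jk}$ collects those whose first marked site is $x_j$ and whose last is $x_k$.

For $j<k$, a set contributing to $\Lambda_u^{jk}$ has $d(S)\ge q^{2k}-q^{2j}\ge q^{2k}/2$. It also satisfies $u<\min S\le u+q^{2j}$, which holds for at most $q^{2j}$ values of $u$. Orthogonality and Eq. (A1) yield

$$
\sum_u\|\Lambda_u^{jk}\|_2^2\le2B^2N\,q^{-2(k-j)}. \tag{A3}
$$

Write $V_i=Q_i(\tau_i)$, where $Q_i$ is the quantile function of $V_i$ and the $\tau_i$ are independent and uniform on $[0,1)$. For a pattern $\sigma$ with entries $\sigma_k\in\{-1,0,1\}$, define $V^\sigma$ by shifting

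$$
\tau_{x_k}\to\tau_{x_k}+\sigma_ks \pmod 1
$$

at the marked sites. Each $V^\sigma$ has the same distribution as $V$. Define

$$
M_u=\sum_{j<k}\max_\sigma\big|\Lambda_u^{jk}(V^\sigma)\big| .
$$

The term $\Lambda_u^{jk}(V^\sigma)$ depends only on $\sigma_j,\dots,\sigma_k$. Bounding the squared maximum by the sum of the $3^{k-j+1}$ squares gives

$$
\mathbb E\max_\sigma\big|\Lambda_u^{jk}(V^\sigma)\big|\le3^{(k-j+1)/2}\|\Lambda_u^{jk}\|_2 .
$$

By Eq. (A3) and the Cauchy–Schwarz inequality, $\sum_u\|\Lambda_u^{jk}\|_2\le\sqrt3\,BNq^{-(k-j)}$. Since $q\ge4$,

$$
\sum_u\mathbb EM_u\le3BN\sum_{j<k}\Big(\frac{\sqrt3}{q}\Big)^{k-j}
\le\frac{3\sqrt3\,BN}{1-\sqrt3/4}\le10BN. \tag{A4}
$$

**3. Reference intervals.** Fix $u$ and the unmarked potentials. Let $f_k=\Lambda_u^0+\Lambda_u^{kk}$, regarded as a function of $z_k=V_{x_k}$. It is the average of $\Lambda_u$ over the other marked potentials. As an average of ground-state energies, $f_k$ is concave, with slopes in $[0,1]$. Write $z_k^{\sigma_k}$ for the shifted value of $z_k$. Equation (A2) implies, for all $\sigma$,

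$$
\Lambda_u(V^\sigma)-\Lambda_u(V)\ge\sum_k\big[f_k(z_k^{\sigma_k})-f_k(z_k)\big]-2M_u . \tag{A5}
$$

Call $k$ *regular* if $s\le\tau_{x_k}<1-s$. For regular $k$, the bound on the probability density gives

$$
z_k^+-z_k\ge s/\rho,\qquad z_k-z_k^-\ge s/\rho .
$$

Define the secant slopes

$$
D_k^\pm=\frac{f_k(z_k^\pm)-f_k(z_k)}{z_k^\pm-z_k}.
$$

Concavity gives $D_k^+\le D_k^-$. We set $J_{uk}=[D_k^+,D_k^-]$ for regular $k$, and $J_{uk}=[0,1]$ otherwise. These intervals do not refer to any state.

Let $\phi(\tau)$ be the right derivative of $f_k$ at $Q_{x_k}(\tau)$. It is nonincreasing and takes values in $[0,1]$. For regular $k$, the length $|J_{uk}|$ is at most $\phi(\tau_{x_k}-s)-\phi(\tau_{x_k}+s)$. The function $f_k$ is determined by the unmarked potentials, so we may integrate over $\tau_{x_k}$ at fixed $\phi$:

$$
\int_s^{1-s}[\phi(\tau-s)-\phi(\tau+s)]\,d\tau=\int_0^{2s}\phi-\int_{1-2s}^1\phi\le2s .
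$$

The index $k$ is irregular with probability $2s$. Hence

$$
\mathbb E|J_{uk}|\le4s. \tag{A6}
$$

**4. Variational bound.** Let $I$ be the part of the chain in $[u+1,u+L]$. It contains the support of every $\hat O_{x_k}$, because $R\le L/2$. Cutting its two ends gives

$$
E(V^\sigma)-E(V)\le E_I(V^\sigma)-E_I(V)+4B .
$$

The right-hand side does not depend on the $V_i$ with $i\le u$. The inequality therefore remains true with $\Lambda_u$ in place of $E$.

Now fix $V$ and any state $\omega$, and put

$$
a_k=\langle\hat O_{x_k}\rangle_\omega,\qquad \Delta_u(\omega)=\langle\hat H_I\rangle_\omega-E_I(V)\ge0 .
$$

Using $\omega$ as a trial state for $\hat H_I$ at the potential $V^\sigma$ gives

$$
E_I(V^\sigma)-E_I(V)\le\Delta_u(\omega)+\sum_ka_k(z_k^{\sigma_k}-z_k).
$$

Together with Eq. (A5), this shows that for every $\sigma$,

$$
\sum_k\big[f_k(z_k^{\sigma_k})-f_k(z_k)-a_k(z_k^{\sigma_k}-z_k)\big]\le\Delta_u(\omega)+4B+2M_u .
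$$

Choose $\sigma_k=+1$ if $a_k$ lies below $J_{uk}$, $\sigma_k=-1$ if it lies above, and $\sigma_k=0$ otherwise. Only regular indices are shifted, since $a_k\in[0,1]$. Each summand is then at least $(s/\rho)\,\mathrm{dist}(a_k,J_{uk})$, so

$$
\sum_k\mathrm{dist}(a_k,J_{uk})\le\frac\rho s\big[\Delta_u(\omega)+4B+2M_u\big]. \tag{A7}
$$

**5. Summation.** The intervals $I$ with $u$ in one residue class modulo $L$ partition the chain. If this partition cuts $c$ bonds, then

$$
\sum_I\langle\hat H_I\rangle_\omega\le\langle\hat H\rangle_\omega+cB,\qquad \sum_I E_I\ge E-cB .
$$

Each bond is cut in exactly one of the $L$ classes. Therefore

$$
\sum_u\Delta_u(\omega)\le L\Delta(\omega)+2BN. \tag{A8}
$$

For two states, $|a_k-a_k'|$ is at most $|J_{uk}|$ plus the distances of $a_k$ and $a_k'$ from $J_{uk}$. Every site is marked for exactly $q$ pairs $(u,k)$. Summing Eq. (A7) for both states and using Eq. (A8), we obtain

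$$
\frac1N\sum_i\big|\langle\hat O_i\rangle_\omega-\langle\hat O_i\rangle_{\omega'}\big|
\le Y+\frac{\rho L}{sqN}\big[\Delta(\omega)+\Delta(\omega')\big],
$$

where

$$
Y=\frac1{qN}\Big[\sum_{u,k}|J_{uk}|+\frac\rho s\Big(16BN+4\sum_uM_u\Big)\Big].
$$

Equations (A4) and (A6) give

$$
\mathbb EY\le4s+\frac{56\rho B}{sq}=8\sqrt{14}\,\epsilon_q<30\epsilon_q .
$$

Finally, $\rho/(sq)=\epsilon_q/(\sqrt{14}B)\le\epsilon_q/B$. Setting $X=Y/\epsilon_q$ proves Eq. (4). ∎

## Appendix B: Training data

*Proof of Proposition 1.* Let $\omega$ be a ground state of a chain containing $I$. Write $\hat H_{\rm out}$ for the terms outside $I$ and $E_{\rm out}$ for their ground-state energy. Then

$$
\langle\hat H_I\rangle_\omega+E_{\rm out}-2B\le E\le E_I+E_{\rm out}+2B .
$$

The restriction of $\omega$ to $I$ thus has excess energy $\Delta_I\le4B$.

Let $a$ denote the profile of a state of the block. For fixed $\sigma$, Lagrange duality with multiplier $1/s$ gives

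$$
\max_{\Delta_I\le4B}\sigma\cdot(m-a)=\inf_{s>0}\frac{4B+E_I(V)+s\,\sigma\cdot m-E_I(V+s\sigma)}{s}.
$$

There is no duality gap, because the problem is linear in the density matrix and the ground state of the block is strictly feasible. Maximizing over $\sigma$ identifies $\eta$ as the largest value of $\ell^{-1}\sum_i|m_i-a_i|$ among states with $\Delta_I\le4B$. This proves the first claim.

Theorem 1, applied to the block, gives $\mathbb E\eta\le(30+4L/\ell)\epsilon_q\le34\epsilon_q$. ∎

The probability that the active scheme has not stopped after testing a length $\ell\ge L$ is at most $34\epsilon_q/\theta$. It tends to zero as $\ell$, and with it $q$, increases.

*Proof of Proposition 2.* The product of the block ground states has energy at most $\sum_IE_I+BN/L$, while $|E-\sum_IE_I|\le BN/L$. Its excess energy is therefore at most $2BN/L$. By Eq. (4), its density differs from the true one by at most $32\epsilon_q$ in mean absolute value. The triangle inequality completes the proof. ∎

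## Appendix C: Training performance

We prove Theorem 2. Choose a grid $G\subset[-1,1]^p$ that approximates each coordinate to within $B/(2pL)$, with $|G|\le(1+2pL/B)^p$. For $g'\in G$, let $f_{g'}(V,i)$ be the ground-state density of the $L$-site chain with couplings $g'$. The learner returns the point $\hat g\in G$ with the smallest squared training error.

Let $m(V,i)$ be the true density on $L$ sites, and define $\mathcal R(g')=\mathbb E(f_{g'}-m)^2$, with the site $i$ included in the average. For the grid point $g^*$ nearest to $g$, the two Hamiltonians differ by at most $B/2$ in norm. A ground state for $g^*$ thus has excess energy at most $B$ for the true Hamiltonian. Theorem 1 with $N=L$, together with $|f_{g^*}-m|\le1$, gives

$$
\mathcal R(g^*)\le31\epsilon_q . \tag{C1}
$$

The variable

$$
Z=(f_{g'}-y)^2-(m-y)^2=(f_{g'}-m)(f_{g'}+m-2y)
$$

satisfies $|Z|\le1$, $\mathbb EZ=\mathcal R(g')$, and $\mathbb EZ^2\le4\mathcal R(g')$. Put $\lambda=\ln(2|G|/\delta)$. We apply Bernstein's inequality [18] and a union bound over $G$. With probability at least $1-\delta$, the empirical mean $\bar Z$ obeys, for every $g'\in G$,

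$$
|\bar Z-\mathcal R|\le\sqrt{\frac{8\mathcal R\lambda}{T}}+\frac{4\lambda}{3T}\le\frac{\mathcal R}{2}+\frac{6\lambda}{T}.
$$

Since $\hat g$ minimizes $\bar Z$, it follows that

$$
\mathcal R(\hat g)\le3\mathcal R(g^*)+\frac{24\lambda}{T}\le93\epsilon_q+\frac{24\lambda}{T}.
$$

We apply $f_{\hat g}$ block by block. By Appendix B, the exact block densities differ from those of the $N$-site chain by at most $32\epsilon_q$ in mean absolute value, and hence also in mean square. The total mean squared error is therefore at most

$$
2\mathcal R(\hat g)+64\epsilon_q\le250\epsilon_q+\frac{48\lambda}{T}\le\epsilon . \qquad ∎
$$

## Appendix D: Fixed filling

Reference [3] uses the filling as an input. Suppose that $\hat H$ describes spinless fermions, conserves the particle number $\hat{\mathcal N}$, and consists of identically distributed blocks as in Proposition 2. Fix $\nu N$ particles, with $0<\nu<1$.

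Choose $\mu$ such that the ground state of an isolated block at potential $V-\mu$ contains $\nu L$ particles on average. Such a $\mu$ exists. For each $\mu$, the particle number is almost surely unique, so its mean is continuous in $\mu$, and this mean rises from $0$ to $L$.

The product of these block ground states has a particle number $K$ with mean $\nu N$. The blocks are independent, so $\mathbb E|K-\nu N|\le\sqrt{NL}/2$.

Let $\mathcal E_k$ be the lowest energy with $k$ particles, and let $C$ bound $\|[\hat H,\hat c_i^\dagger]\|$ for all $i$ and $V$. In a $k$-particle ground state,

$$
(N-k)(\mathcal E_{k+1}-\mathcal E_k)\le\sum_i\big\langle\hat c_i(\hat H-\mathcal E_k)\hat c_i^\dagger\big\rangle
=\sum_i\big\langle\hat c_i[\hat H,\hat c_i^\dagger]\big\rangle\le CN .
$$

Similarly, $k(\mathcal E_{k-1}-\mathcal E_k)\le CN$. Moving from $K$ to $\nu N$ thus costs at most $C/\bar\nu$ per particle, where $\bar\nu=\min(\nu,1-\nu)$.

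By Appendix B, $\mathcal E_K-\mu K$ exceeds the ground-state energy of $\hat H-\mu\hat{\mathcal N}$ by at most $2BN/L$. Using $\mathbb EK=\nu N$, we find that the ground state at fixed filling has mean excess energy

$$
\mathbb E\Delta\le\frac{2BN}{L}+\frac{C\sqrt{NL}}{2\bar\nu}
$$

with respect to $\hat H-\mu\hat{\mathcal N}$. Theorem 1 then bounds the mean absolute difference between its density and the block prediction by

$$
\Big(34+\frac{CL^{3/2}}{2B\bar\nu\sqrt N}\Big)\epsilon_q .
$$

The chemical potential used in this prediction depends on neither $N$ nor the realization of $V$.
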